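\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm,centering]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}

\title[Singular points of symplectic $\Q$-homology projective planes]{The number of singular points of a symplectic $\Q$-homology projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K43, 57R18, 14J17, 57K41}
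\keywords{Symplectic 4-orbifolds, $\Q$-homology projective planes, quotient singularities, Wahl singularities, Donaldson's diagonalization theorem}

\begin{abstract}
We prove that there is an absolute constant $N_0$ such that every symplectic $\Q$-homology projective plane $X$, with arbitrary quotient singularities, has at most $N_0$ singular points that are not Wahl singularities, and at most $K_X^2+N_0$ singular points in all. If every singularity has reduced fundamental cycle, for instance if all are cyclic, then at most five of them are not Wahl singularities, and this is sharp. No assumption is made on the fundamental group or the first homology of the smooth locus, and no Bogomolov--Miyaoka--Yau inequality is used.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a normal projective complex surface with quotient singularities and with the Betti numbers of $\CP^2$. Then $S$ has at most five singular points, by a theorem of Hwang--Keum \cite{HK}. The starting point of their proof is the inequality
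\[
e_{\mathrm{orb}}(S)=3-\sum_{p\in\Sing(S)}\Bigl(1-\frac1{|G_p|}\Bigr)\geq0,
\]
where $G_p$ is the local fundamental group. It comes from the orbifold Bogomolov--Miyaoka--Yau (BMY) inequalities of Miyaoka and Keel--McKernan \cite{Miy,KM}. Koll\'ar \cite{Kol} asked how much of this picture is topological.

A \emph{symplectic $\Q$-homology projective plane} is a closed, effective symplectic $4$-orbifold $(X,\omega)$ with isolated singularities and with the rational homology of $\CP^2$. No BMY inequality is known for these spaces. Jo--Park \cite{JP} therefore asked whether $e_{\mathrm{orb}}(X)\geq0$, and whether $|\Sing(X)|$ is bounded at all. They proved $e_{\mathrm{orb}}(X)\ge0$ and $|\Sing(X)|\le5$ when all singularities are rational double points \cite{JP}, and when the rational canonical class $K_X$ vanishes \cite{JP2}. Earlier, Evans--Smith \cite{ES} had obtained the bound three for the orbifolds arising from Lagrangian pinwheels in $\CP^2$. For rational double points the resolution has at most nine exceptional curves, so only finitely many singularity types have to be examined. In general the number of exceptional curves is unbounded, and we know of no bound on $|\Sing(X)|$ in the literature.

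In this paper we allow all quotient singularities. One family behaves differently from the others. These are the \emph{Wahl singularities} $\frac1{n^2}(1,na-1)$, with $n\ge2$ and $\gcd(n,a)=1$, which have smoothings with Milnor number zero. Our first main result is as follows.

\begin{theorem}\label{thm:general}
There is an absolute constant $N_0$ such that the following hold for every symplectic $\Q$-homology projective plane $X$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item At most $N_0$ singular points of $X$ are not Wahl singularities.
\item $|\Sing(X)|\le K_X^2+N_0$.
\end{enumerate}
\end{theorem}

For most singularities we find the optimal constant in (a). Call a quotient singularity \emph{reduced} if its fundamental cycle is reduced. Equivalently, it is cyclic, or it is non-cyclic and the central curve of its minimal resolution has self-intersection at most $-3$. Let $M\to X$ be the minimal symplectic resolution, and write
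\[
K_M=K_X+\sum_{p\in\Sing(X)}K_p,
\]
where $K_p$ is a rational combination of the exceptional curves over $p$. We say that $p$ is \emph{split} if it is a Wahl singularity and $K_p$ lies in $H_2(M;\Z)/\mathrm{tor}$.

\begin{theorem}\label{thm:five}
Let $X$ be a symplectic $\Q$-homology projective plane whose singularities are reduced. Then at most five singular points of $X$ are not split. In particular, $|\Sing(X)|\le5$ if $X$ has no Wahl singularity. This bound is sharp.
\end{theorem}

Sharpness is shown by a projective surface of type $2A_3+3A_1$ \cite{HK}. For projective surfaces with reduced non-Wahl singularities, Theorem \ref{thm:five} gives a purely topological proof of the bound of Hwang--Keum. Smooth orbifolds can have arbitrarily many Wahl points, as one sees by taking connected sums \cite{Kol}. To count the split points we use pseudoholomorphic curves.

\begin{theorem}\label{thm:split}
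Let $(X,\omega)$ be a symplectic $\Q$-homology projective plane with $m\geq1$ split points. Then $K_X\cdot[\omega]\ge0$. If $m\ge12$, then $m<K_X^2+3$, and some exceptional curve of $M\to X$ has self-intersection at most $-m-1$.
\end{theorem}

The last two theorems combine to give explicit bounds.

\begin{corollary}\label{cor:explicit}
If all singularities of $X$ are reduced, then $|\Sing(X)|\le16$ or $|\Sing(X)|<K_X^2+8$.
\end{corollary}

\begin{corollary}\label{cor:pinwheel}
A closed symplectic $4$-manifold with the rational homology of $\CP^2$ contains at most $16$ pairwise disjoint Lagrangian pinwheels $L_{n,a}$ with $n\geq2$.
\end{corollary}

Indeed, collapsing the pinwheels as in \cite[Section 3.1]{ES} gives a symplectic $\Q$-homology projective plane with Wahl singularities and $K_X^2=9$.

\subsection*{Outline of the proofs}
We remove the singular points, reverse the orientation, and cap off each link with a negative definite $4$-manifold. Jo--Park--Park \cite[Theorem 1.3]{JPP} discovered that, for cyclic singularities and under a homological hypothesis, the canonical class then becomes the vector $(3,1,\dots,1)$ in a diagonal lattice; see also \cite[Proposition 3.1]{JP}. This idea is the basis of our argument. Our caps come from the description of sandwiched singularities by curvettas \cite{Spi,dJvS}; definite caps for spherical $3$-manifolds were also studied by Choe--Park \cite{CP}. As in the work of Greene--Jabuka \cite{GJ}, we combine Donaldson's theorem with correction terms.

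In the reduced case, each choice of one curvetta at each singular point produces another characteristic vector with exactly one coordinate $\pm3$. The position of that coordinate partitions the set of choices. This partition is so constrained that at most four singular points can affect it. Every other point occupies coordinates of its own, and all but one of these are split. This proves Theorem \ref{thm:five}, and a more flexible version proves Theorem \ref{thm:general}(a). For Theorem \ref{thm:split}, we smooth one split point. The resolution then has nonzero first homology, so it is not rational, and we compare the other split points with its minimal model.

\smallskip
These results do not completely answer the two questions of \cite{JP}. We do not prove that $e_{\mathrm{orb}}(X)\ge0$, and our bound on the number of Wahl points depends on $K_X^2$. The proof of Theorem \ref{thm:general} does show that $|\Sing(X)|$ is universally bounded when $K_X\cdot[\omega]\le0$. A universal bound in general would therefore follow from a positive answer to the next question, which is much weaker than the symplectic orbifold BMY inequality of \cite[Question 1.8]{JP}.

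\begin{question}
Is $K_X^2$ bounded on symplectic $\Q$-homology projective planes with $K_X\cdot[\omega]>0$?
\end{question}

Section \ref{sec:prelim} contains the preliminary results and the statement of the lattice constraint. Theorems \ref{thm:five}, \ref{thm:split} and \ref{thm:general} are proved in Sections \ref{sec:five}, \ref{sec:split} and \ref{sec:general}, respectively. The lattice constraint is proved in Appendix \ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lattices and resolutions}
Let $U$ be a compact oriented $4$-manifold whose boundary is a possibly empty union of integral homology spheres. We write $Q_U$ for the unimodular lattice $H_2(U;\Z)/\mathrm{tor}$, identify it with $H^2(U;\Z)/\mathrm{tor}$, and denote its form by $x\cdot y$. If $U$ is negative definite, we put $\langle x,y\rangle=-x\cdot y$ and $|x|^2=\langle x,x\rangle$. An isomorphism $Q_U\cong\Z^N$ refers to this positive definite form, with orthonormal basis $e_1,\dots,e_N$.

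Throughout, $X$ is a symplectic $\Q$-homology projective plane and $M$ is its minimal symplectic resolution, which is K\"ahler near the exceptional curves \cite[Section 2.2]{JP}. For $p\in\Sing(X)$, let $\Gamma_p$ be the resolution graph, $P_p\subset M$ the corresponding plumbing, $Y_p=\partial P_p$, $R_p=H_2(P_p;\Z)$, and $r_p=\rk R_p$. Put $R=\bigoplus R_p$ and $M_0=M-\bigcup\operatorname{int}P_p$. Then
\begin{equation}\label{eq:noether}
b_1(M)=0,\qquad b_2^+(M)=1,\qquad b_2^-(M)=\sum r_p,\qquad K_M^2=9-\sum r_p.
\end{equation}
The orthogonal complement of $R$ in $H_2(M;\Q)$ is a positive definite line containing $K_X$.

By \cite{Bri}, $\Gamma_p$ is either a chain or a star with three legs. The determinants of the legs are $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. We have $K_p=-\sum d_CC$, summed over the curves over $p$, with $0\le d_C<1$. All $d_C$ are positive unless $K_p=0$.

\subsection{Wahl singularities}
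The following characterization is well known. We include a proof since we need the class $s_p$.

\begin{lemma}\label{lem:wahl}
If $K_p^2+r_p=0$, then $p$ is a Wahl singularity. For a Wahl singularity, the class $s_p:=K_p+\sum C=\sum(1-d_C)C$ has all its coefficients in $(0,1)$ and satisfies $s_p^2=-1$ and $K_M\cdot s_p=1$.
\end{lemma}

\begin{proof}
Suppose that $\Gamma_p$ is a star with central curve $C$, $C^2=-b$, and legs $a_i/q_i$. Put $e=b-\sum q_i/a_i>0$ and $\chi=\sum1/a_i-1$. The projection $\bar C$ of $C$ orthogonal to the legs has $\bar C^2=-e$ and $K_p\cdot\bar C=e-\chi$. Thus
\[
K_p^2=\sum K_i^2-(e-\chi)^2/e,
\]
where $K_i$ is the projection of $K_p$ to the $i$-th leg. Here $a_iK_i^2\in\Z$, and $K_i=0$ if $a_i=2$. Since $1/\chi$ is $n$, $6$, $12$ or $30$, the numbers $K_i^2/\chi$ and $t=e/\chi$ are integers. If $K_p^2\in\Z$, it follows that $(t-1)^2/t\in\Z$, so $t=1$. Then $d_C=0$, so $K_p=0$ and $K_p^2+r_p>0$.

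Now let $p$ be of type $\frac1m(1,q)$, with chain $[b_1,\dots,b_r]$, and let $qq'\equiv1\pmod m$ with $0<q,q'<m$. Define $s_p$ as in the statement. It has intersection $-1$ with each end curve ($-2$ if $r=1$) and $0$ with the others, and its end coefficients are $(1+q)/m$ and $(1+q')/m$. Hence
\[
s_p^2=-\frac{2+q+q'}m,\qquad K_M\cdot s_p=s_p^2+2,\qquad K_p^2=s_p^2+2-\sum(b_i-2).
\]
If $K_p^2\in\Z$, then $s_p^2\in\{-1,-2\}$. The value $-2$ occurs only for $A_r$, where $K_p^2+r>0$. The value $-1$ occurs exactly when $m\mid(q+1)^2$ and $q\ne m-1$, that is, for $\frac1{dn^2}(1,dna-1)$ with $n\ge2$ and $\gcd(n,a)=1$. By \cite[Proposition 3.11]{KSB}, this chain arises from $[4]$ (if $d=1$) or from $[3,2,\dots,2,3]$ of length $d$ by steps that increase both $r$ and $\sum(b_i-2)$ by one. So $K_p^2+r=d-1$, and the lemma follows.
\end{proof}

The link of a Wahl point $p$ of order $n^2$ has a Stein filling $B$ which is a rational homology ball, and $H_1(Y_p)=\Z_{n^2}$ maps onto $H_1(B)=\Z_n$ \cite{Wahl,ES}. Replacing a small cone neighborhood of $p$ by a rescaled copy of $B$ gives a symplectic $\Q$-homology projective plane $X'$. We call it the \emph{smoothing} of $X$ at $p$. This operation changes neither $K_X^2$ nor $K_X\cdot[\omega]$. The resolution of $X'$ is $M'=(M-\operatorname{int}P_p)\cup B$. We identify $H_2(M';\Q)$ with the orthogonal complement of $R_p$ in $H_2(M;\Q)$, so that $K_{M'}=K_M-K_p$.

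\begin{lemma}\label{lem:smoothing}
Let $X'$ be the smoothing of $X$ at $p$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $x\in Q_M$, $\epsilon\in\Z$, and $x-\epsilon K_p$ is orthogonal to $R_p$, then $x-\epsilon K_p\in Q_{M'}$. In particular, the other split points of $X$ remain split in $X'$.
\item If $p$ is split, then $H_1(M';\Z)\neq0$, and hence $M'$ is not rational.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $U=M-\operatorname{int}P_p$ and consider the exact sequence
\[
H_2(U)\to H_2(M)\to R_p^*\to H_1(U).
\]
In (a), the class $x-\epsilon K_M$ is orthogonal to $R_p$. So it comes from $H_2(U)$ and lies in $Q_{M'}$. Now add $\epsilon K_{M'}$.

For (b), let $\iota$ be the index of $R_p$ in its primitive closure in $Q_M$. Then $\iota^2\mid n^2$, and $\iota>1$ because $K_p\notin R_p$. By the sequence, the image of $H_1(Y_p)=R_p^*/R_p$ in $H_1(U)$ has order $\iota$. Thus $H_1(Y_p)\to H_1(U)$ factors through $H_1(B)$, and the Mayer--Vietoris sequence gives $H_1(M')\cong H_1(U)\ne0$.
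\end{proof}

\subsection{Non-rational resolutions}
Fix a compatible almost complex structure $J$ on $M$ for which the exceptional curves are holomorphic. A \emph{curve} in $M$ is an irreducible $J$-holomorphic curve. A rational class is \emph{effective} if it is a nonnegative combination of classes of curves. The next lemma is a numerical form of the passage to the minimal model; see \cite[Appendix]{CZ} for a geometric form.

\begin{lemma}\label{lem:mmp}
Suppose that $M$ is not rational. Then there is an orthogonal decomposition $Q_M=L\oplus\Z Z_1\oplus\dots\oplus\Z Z_k$, with $Z_j^2=-1$ and $K_M=K'+\sum Z_j$ for some $K'\in L$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $K'\cdot C\ge0$ for every curve $C$, $K'^2\ge0$, and $\rk L\le10$;
\item $K_M$ and all $Z_j$ are effective;
\item there are distinct curves $C_1,\dots,C_k$, with classes in the span of $Z_1,\dots,Z_k$, such that $C_j\cdot Z_j=-1$, and $C\cdot Z_j\ge0$ for every curve $C\ne C_j$.
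\end{enumerate}
\end{lemma}

\begin{proof}
Write $K_M=K_0+\sum E_i$, where $K_0$ is the canonical class of a minimal model and the $E_i$ are exceptional classes. The $E_i$ are effective. The minimal model is neither rational nor ruled, so $K_0$ has nonnegative square, and it has positive area unless it is torsion \cite{Liu}. In the non-torsion case, $K_M-2K_0$ has negative area once the blow-ups are made small. The wall-crossing formula \cite{LL} then shows that $2K_0$ has nonzero Seiberg--Witten invariant in Taubes's chamber, so it is effective \cite{Tau}. Hence $K_M$ is effective.

The family of all curves and the class $K=K_M$ thus have three properties:
\begin{itemize}
\item distinct members intersect nonnegatively;
\item $C^2+K\cdot C\ge-2$ for every member $C$;
\item $K$ is a nonnegative combination of members.
\end{itemize}
Suppose that $K\cdot Z<0$ for a member $Z$. The first and third properties give $Z^2<0$, and then the second gives $Z^2=K\cdot Z=-1$. Delete $Z$ and project to $Z^\perp$. This replaces $K$ by $K-Z$ and each remaining member $C$ by $C+(C\cdot Z)Z$. The three properties persist, since $C^2+K\cdot C$ increases by $(C\cdot Z)^2-C\cdot Z$.

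Repeat this until $K$ is nonnegative on all members. Let $K'$ be the final class, $Z_j$ the member deleted at step $j$, and $C_j$ the curve from which it came. Statements (b) and (c) and the first part of (a) follow from the construction. Finally $K'^2=K'\cdot K_M\ge0$, and $\rk L=10-K'^2$ by \eqref{eq:noether}.
\end{proof}

\subsection{Local models}\label{subsec:models}
We divide the quotient singularities into four types.
\begin{enumerate}[label=\textup{\Roman*.}]
\item The reduced singularities.
\item Stars with central weight $-2$, one of whose legs begins with weight at most $-3$.
\item The remaining stars with determinants $(2,2,n)$.
\item The remaining stars: $E_6$, $E_7$, $E_8$, and $E_6$ with the end of one long leg changed to $-3$.
\end{enumerate}
A graph of type III contains $D_4$, and a graph of type IV contains $D_5$.

We embed $P_p$ in a simply-connected negative definite $4$-manifold $U_p$. To \emph{grow} a sphere from a sphere $C$ means to blow up a point of $C$ lying on no other sphere constructed so far.
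\begin{enumerate}[label=\textup{\Roman*.}]
\item Blow up a point of $S^4$ to obtain a sphere for an end vertex of $\Gamma_p$. Grow the rest of the tree from it.
\item Let $B$ be a leg beginning with weight at most $-3$, let $S$ be a leg consisting of one $(-2)$-sphere, and let $T$ be the third leg. Blow up a point of $S^4$ to obtain the outer end of $B$. Grow the rest of $B$, and grow $S$ from its inner end. Blow up $B\cap S$ to obtain the central sphere, and grow $T$ from that.
\item Let $S,S'$ be two legs consisting of one $(-2)$-sphere each, and let $T$ be the third leg. Take for $S'$ an unknotted sphere in $S^4$ and grow $S$ from it. Blow up $S\cap S'$ to obtain the central sphere, and grow $T$ from that.
\end{enumerate}
In these three cases no sphere is more negative than $\Gamma_p$ prescribes. We finish by growing additional $(-1)$-spheres $F_a$ until all self-intersections are correct. In type IV, let $U_p$ be the $E_8$-plumbing, blown up once for the last graph.

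Put $\Lambda_p=Q_{U_p}$, and let $D_p$ be the orthogonal complement of $R_p$ in $\Lambda_p$. In types I--III, let $E_C$ be the class of the blow-up that created $C$. The $E_C$ and the $F_a$ form an orthonormal basis of $\Lambda_p$. Let $C(a)$ be the sphere from which $F_a$ was grown. In type III, choose an index $*$ with $C(*)$ as close to the center as possible.

Let $k_p\in\Lambda_p$ be the sum of the classes of all the blow-ups, with one exception. In type III we omit $E_S$, $F_*$, and the classes $E_C$ for $C$ on the path from the center to $C(*)$, both ends included. In every case $k_p\cdot C=-C^2-2$ for $C\in\Gamma_p$, so $k_p$ projects to $K_p\in R_p\otimes\Q$. Define
\[
\varphi_p(y)=\tfrac12\langle y,y-k_p\rangle\qquad(y\in\Lambda_p).
\]
The coordinates of $k_p$ are $0$ or $1$, and its $E_8$-component is zero. Therefore $\varphi_p\ge0$.

In types I--III, put $u_a=F_a+\sum E_C$. The sum is over the path in $\Gamma_p$ that ends at $C(a)$ and starts at the first sphere constructed (at the center, in type III). Define the \emph{curvettas} of $p$ by
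\[
v_a=\begin{cases}
u_a&\text{in type I, and in type II if }C(a)\in B,\\
u_a+E_S+\sum_{C\in B}E_C&\text{in type II if }C(a)\in T,\\
u_a-u_*&\text{in type III, for }a\ne*.
\end{cases}
\]
They are orthogonal to $R_p$ and linearly independent. By a count of ranks, they span $D_p\otimes\Q$. We call those in the middle line \emph{cuspidal} and the others \emph{ordinary}.

\begin{lemma}\label{lem:models}
The local models have the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $R_p$ is primitive in $\Lambda_p$, except in type \textup{III}. There its primitive closure is $R_p+\Z h_p$, where $h_p=\frac12(S+S')$, and $\varphi_p\ge\frac12$ on $h_p+R_p$.
\item In types \textup{I} and \textup{II}, $k_p=(1,\dots,1)$ and the curvettas have coordinates in $\{0,1,2\}$. At most four curvettas are cuspidal.
\item On the ordinary curvettas, $\varphi_p=0$ in types \textup{I} and \textup{II}, and $\varphi_p=\frac12$ in type \textup{III}.
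\item Among any four distinct ordinary curvettas there are three, $v,v',v''$, such that
\[
\langle v-v',v-v''\rangle=1.
\]
In type \textup{I} this remains true if $0$ is counted as a curvetta.
\end{enumerate}
\end{lemma}

\begin{proof}
Outside type III, the spheres of $\Gamma_p$ are part of a basis of $\Lambda_p$. In type III, $h_p=-E_C$ for the central sphere $C$, and the spheres become part of a basis once $S'$ is replaced by $h_p$. Moreover $\varphi_p(h_p)=\frac12$, and $\varphi_p$ is integral on $R_p$. So it takes values in $\frac12+\Z$ on $h_p+R_p$, which proves (a). In type II the leg $T$ has determinant at most $5$, so it carries at most four of the $F_a$. The rest of (b) and (c) can be read off from the formulas.

For distinct $a,a',a''$, the product $\langle u_a-u_{a'},u_a-u_{a''}\rangle$ is one plus the number of edges shared by the paths from $C(a)$ to $C(a')$ and to $C(a'')$. The tree $\Gamma_p$ has at most three ends. So among any four vertices, repetitions allowed, one lies on the path between two others. This proves the first part of (d). In type I the same formula covers $u_0=0$, if we let $C(0)$ be the first sphere and set $F_0=-E_{C(0)}$.
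\end{proof}

\subsection{The lattice constraint}
The next two statements are proved in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:chi}
For every $h\in H^2(M;\Z)$ there is $\ell\in h+R$ with $1+\frac12\ell\cdot(\ell-K_M)\ge0$.
\end{lemma}

\begin{proposition}\label{prop:lattice}
There is a positive definite unimodular lattice $\Lambda$ containing $D=\bigoplus D_p$ with corank one, and a vector $\bK\in\Lambda$ with the same projection to each $D_p\otimes\Q$ as $k_p$, such that the following hold. Put $\varphi(\lambda)=\frac12\langle\lambda,\lambda-\bK\rangle$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each $\lambda\in\Lambda$ there are $\lambda_p\in\Lambda_p$, with the same projection to $D_p\otimes\Q$ as $\lambda$, such that
\[
\sum_p\varphi_p(\lambda_p)\le1+\varphi(\lambda).
\]
In particular $\varphi\ge-1$. If $\lambda\in D\otimes\Q$, then the projections of the $\lambda_p$ to $R_p\otimes\Q$ add up to an element of $Q_M$.
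\item If all points have type \textup{I}, then $\Lambda\cong\Z^N$, and $\bK$ is characteristic with $|\bK|^2=N+8$.
\item If at most one point has type \textup{IV}, then $\Lambda\cong\Z^N\oplus\Lambda_0$, where $\Lambda_0$ belongs to a fixed finite list of lattices.
\end{enumerate}
\end{proposition}

Note that $\varphi=\varphi_p$ on $D_p$, and that $\varphi$ is additive on orthogonal vectors. Wahl points are recognized in $\Lambda$ as follows.

\begin{lemma}\label{lem:full}
Let $p$ have type \textup{I} or \textup{II}. Suppose that $D_p\otimes\Q$ has an orthonormal basis of vectors $e_j\in\Lambda$ with $\langle\bK,e_j\rangle=\pm1$. Then $p$ is a Wahl singularity, and $K_p\in Q_M+\sum\Z h_{p'}$, where $p'$ runs over the points of type \textup{III}.
\end{lemma}

\begin{proof}
The projection $\lambda$ of $\bK$ to $D_p\otimes\Q$ lies in $\Lambda$, and $|\lambda|^2=\rk D_p$. It is also the projection of $k_p$, so $|\lambda|^2=\rk\Lambda_p+K_p^2$. Hence $K_p^2+r_p=0$, and $p$ is Wahl by Lemma \ref{lem:wahl}.

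Apply Proposition \ref{prop:lattice}(a) to $\lambda$. The vector $\lambda_p-k_p$ is orthogonal to $D_p$, so it lies in $R_p$. For $p'\ne p$, the vector $\lambda_{p'}$ is orthogonal to $D_{p'}$, so it lies in the primitive closure of $R_{p'}$ in $\Lambda_{p'}$. The claim now follows from the last sentence of Proposition \ref{prop:lattice}(a) and from Lemma \ref{lem:models}(a).
\end{proof}

\section{Proof of Theorem \ref{thm:five}}\label{sec:five}

In this section all points have type I, so $\Lambda=\Z^N$. Let $A_p\subset D_p$ consist of $0$ and the curvettas of $p$, and put $A=\prod_pA_p$. For $\mathbf v=(v_p)\in A$, define
\[
x(\mathbf v)=\bK-2\sum_pv_p.
\]
This vector is characteristic, and $|x(\mathbf v)|^2=|\bK|^2+8\sum\varphi_p(v_p)=N+8$. So exactly one of its coordinates is $\pm3$, and the others are $\pm1$. In other words, the sets
\[
\Omega_j=\{\mathbf v\in A:|x_j(\mathbf v)|=3\}
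\]
are disjoint and cover $A$. Call $j$ \emph{active} if $\Omega_j\ne\emptyset$.

Let $\Sigma_j$ be the set of points $p$ such that $D_p$ is not orthogonal to $e_j$. Up to a constant, $x_j$ is a sum of nonconstant even-valued functions of the separate variables $v_p$, $p\in\Sigma_j$. Hence $\max x_j-\min x_j\ge2|\Sigma_j|$. Thus $|\Sigma_j|\le3$, and $|\Sigma_j|\le1$ if $j$ is not active. Membership in $\Omega_j$ depends only on the variables in $\Sigma_j$. Since the $\Omega_j$ are disjoint, we obtain:
\begin{equation}\label{eq:disjoint}
\text{for }j\ne l,\text{ the projections of }\Omega_j\text{ and }\Omega_l\text{ to }\prod_{p\in\Sigma_j\cap\Sigma_l}A_p\text{ are disjoint.}
\end{equation}
In particular, $\Sigma_j\cap\Sigma_l\ne\emptyset$ for distinct active $j$ and $l$. Call $p$ \emph{essential} if $p\in\Sigma_j$ for some active $j$.

\begin{proposition}\label{prop:four}
At most four points are essential.
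\end{proposition}

\begin{proof}
Suppose that there are at least five.

\smallskip
\emph{Case 1: some $\Sigma_j$ has three elements.}
For any such $j$ we must have $x_j=\sum_{p\in\Sigma_j}\beta_p(v_p)$, with nonconstant functions $\beta_p:A_p\to\{\pm1\}$. The set $\Omega_j$ is where the three signs agree, so it projects onto each single factor $A_p$. By \eqref{eq:disjoint}, $|\Sigma_j\cap\Sigma_l|\ge2$ for every active $l$.

Let $\Sigma_j=\{p_1,p_2,p_3\}$, and let $p_4,p_5$ be two further essential points. After renumbering, $p_4$ lies in a set $\Sigma_{j'}=\{p_1,p_2,p_4\}$. The point $p_5$ lies in a set $\Sigma_{j''}$ that meets each of these two in two elements, so $\Sigma_{j''}=\{p_1,p_2,p_5\}$. By \eqref{eq:disjoint}, the projections of $\Omega_j,\Omega_{j'},\Omega_{j''}$ to $A_{p_1}\times A_{p_2}$ are pairwise disjoint. Each has the form $\{(v,w):\beta(v)=\gamma(w)\}$ for nonconstant sign functions $\beta$ and $\gamma$.

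Two disjoint sets of this form are complementary. Indeed, suppose that $\beta(v)=\gamma(w)$ implies $\beta'(v)=-\gamma'(w)$. Then $\beta'$ is constant on the level sets of $\beta$, and $\gamma'$ is constant on those of $\gamma$. So $\beta'=\pm\beta$ and $\gamma'=\pm\gamma$, with opposite signs. There is thus no room for a third set, which is a contradiction.

\smallskip
\emph{Case 2: every $\Sigma_j$ has at most two elements.}
The sets $\Sigma_j$ with $j$ active intersect pairwise and cover at least five points. Hence they have a common element $p$. Let $p_1,\dots,p_4$ be other essential points, and put $J_i=\{j:\Sigma_j=\{p,p_i\}\}$. Write the elements of $A$ as $(v,\mathbf w)$ with $v\in A_p$.

For each $i$, choose $v_i\in A_p$ in the projection of some $\Omega_j$ with $j\in J_i$. By \eqref{eq:disjoint}, the coordinate $\pm3$ of $x(v_i,\mathbf w)$ has its index in $J_i$ for every $\mathbf w$. In particular the $v_i$ are distinct. By Lemma \ref{lem:models}(d), we may assume that
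\[
1=\langle v_1-v_2,v_1-v_3\rangle=\sum_lt_l,\qquad t_l=\tfrac14(f_{l1}-f_{l2})(f_{l1}-f_{l3}),
\]
where $f_{li}$ is the function $\mathbf w\mapsto x_l(v_i,\mathbf w)$. For fixed $l$, these three functions differ by constants.

If $l\notin J_1\cup J_2\cup J_3$, then all three take values in $\{\pm1\}$, so $t_l\ge0$. If $l\in J_i$ with $i\le3$, then the two functions other than $f_{li}$ are nonconstant and take values in $\{\pm1\}$, so they coincide. Hence $t_l=0$ for $l\in J_2\cup J_3$. For $l\in J_1$ we get $t_l=\frac14(f_{l1}-f_{l2})^2$, which is at least $1$ if $f_{l1}$ takes a value $\pm3$.

For $l\in J_1$, the function $f_{l1}$ takes two values differing by $2$, so $|f_{l1}|$ is not identically $3$. But for every $\mathbf w$, some $l\in J_1$ has $|f_{l1}(\mathbf w)|=3$. Therefore at least two indices have $t_l\ge1$. This contradicts $\sum t_l=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
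Let $p$ be a point that is not essential, and put $I_p=\{j:p\in\Sigma_j\}$. Each $j\in I_p$ is inactive, so $\Sigma_j=\{p\}$ and $\bK_j=x_j(\mathbf 0)=\pm1$. The sets $I_p$ are therefore disjoint, and the orthogonal complement of $D_p$ in $\Z^{I_p}$ is orthogonal to all of $D$. Since $D$ has corank one, this complement is nonzero for at most one such $p$. The other non-essential points are split by Lemma \ref{lem:full}. By Proposition \ref{prop:four}, at most $4+1$ points are not split.
\end{proof}

\section{Proof of Theorem \ref{thm:split}}\label{sec:split}

Smooth one of the split points, and denote the result again by $X$. By Lemma \ref{lem:smoothing}, its resolution $M$ is not rational, and the other $m-1$ points are still split. In this section, $p$ and $p'$ range over these $m-1$ points. We use the notation of Lemma \ref{lem:mmp}. The class $K_X=K_M+\sum d_CC$ is effective, so $K_X\cdot[\omega]\ge0$. From now on assume that $m-1\ge11$.

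\begin{claim}\label{claim:elliptic}
We have $s_p=f_p-Z_{j(p)}$, where the indices $j(p)$ are distinct. The classes $f_p\in L$ are nonzero, are positive multiples of one another, and satisfy $f_p^2=K'\cdot f_p=0$.
\end{claim}

\begin{proof}
Since $p$ is split, $s_p\in Q_M$. Its coefficients lie in $(0,1)$, so Lemma \ref{lem:mmp} gives $K'\cdot s_p\ge0$ and $s_p\cdot Z_j>-1$. Thus all terms on the right of
\[
1=K_M\cdot s_p=K'\cdot s_p+\sum_js_p\cdot Z_j
\]
are nonnegative integers. This leaves two possibilities:
\begin{enumerate}[label=(\roman*)]
\item $s_p\in L$ and $K'\cdot s_p=1$;
\item $s_p=f_p-Z_{j(p)}$ with $f_p\in L$ and $f_p^2=K'\cdot f_p=0$.
\end{enumerate}
In case (ii), $f_p=s_p+Z_{j(p)}$ has positive area.

The $s_p$ are pairwise orthogonal of square $-1$, and $\rk L\le10$. So (ii) holds for some $p$. The form on $f_p^\perp$ is negative semidefinite with radical $\Q f_p$, and hence $K'\in\Q f_p$. If some $p'$ satisfied (i), then $s_{p'}\cdot f_p=s_{p'}\cdot s_p=0$, which contradicts $K'\cdot s_{p'}=1$. So (ii) holds for every $p$.

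For $p\ne p'$, the product $f_p\cdot f_{p'}$ is $1$ if $j(p)=j(p')$ and $0$ otherwise. If all the $j(p)$ were equal, the $f_p$ would be linearly independent, contrary to $\rk L\le10$. Therefore any two of the $f_p$ are either orthogonal or both orthogonal to a third. Orthogonal isotropic vectors are proportional, so all the $f_p$ are proportional. Their products then vanish, and the $j(p)$ are distinct.
\end{proof}

Let $C$ be an exceptional curve of $M\to X$. If $C$ does not lie over $p$, then $C\cdot f_p=C\cdot Z_{j(p)}$. By Lemma \ref{lem:mmp}(c), this is negative for at most one $p$. Since the $f_p$ are positive multiples of one another, $C\cdot f_p\ge0$ for all $p$.

The orthogonal complement of $R$ is positive definite, so some exceptional curve $C_0$ has $C_0\cdot f_p>0$. It lies over none of the points $p$, because $s_p\cdot f_p=0$. It is also not in the span of the $Z_j$. Lemma \ref{lem:mmp} now gives
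\[
-C_0^2-2=K_M\cdot C_0\ge\sum_pC_0\cdot Z_{j(p)}\ge m-1.
\]
Thus $C_0^2\le-m-1$. From $0=K_X\cdot C_0\ge-C_0^2-2+d_{C_0}C_0^2$ we then get $d_{C_0}\ge\frac{m-1}{m+1}$. Since $K_X\cdot s_p=0$ and $K_M\cdot f_p=0$, it follows that
\[
K_X\cdot Z_{j(p)}=K_X\cdot f_p=\sum_Cd_C\,C\cdot f_p\ge\frac{m-1}{m+1}.
\]

Next, $K_X\cdot C\ge0$ for every curve $C$. This is clear if $C$ is exceptional. Otherwise, the projection of $C$ to the positive line $R^\perp$ is $C$ plus a nonnegative combination of exceptional curves. It has positive area, and $K_X$ is a class of nonnegative area on the same line. Consequently $K_X\cdot Z_j\ge0$ for all $j$. Also $K_X\cdot K'\ge0$, because $K_X$ is effective. We conclude that
\[
K_X^2=K_X\cdot K'+\sum_jK_X\cdot Z_j\ge\frac{(m-1)^2}{m+1}>m-3.
\]
This proves Theorem \ref{thm:split}. \qed

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

In this section the singularities are arbitrary, and \emph{bounded} means bounded by an absolute constant.

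\subsection{Points of types III and IV}
The following argument uses $2$-divisible sums of $(-2)$-spheres, in the spirit of \cite{DMP} and \cite[Section 3.2]{JP}.

\begin{proposition}\label{prop:D4}
At most three points have type \textup{III} or \textup{IV}, and at most one has type \textup{IV}.
\end{proposition}

\begin{proof}
Choose a $D_4$-configuration over each point of type III and a $D_5$-configuration over each point of type IV. If their total rank is at most $9$, we are done. Recall that a root system of type $A$ contains no $D_4$.

Suppose that $M$ is not rational, and apply Lemma \ref{lem:mmp}. A $(-2)$-sphere $C$ among the exceptional curves satisfies $K'\cdot C+\sum C\cdot Z_j=0$. If it is not one of the $C_j$, then it lies in $L$. If it is, then it has the form $Z_j-Z_l$. These two kinds of classes are orthogonal, and the second kind lies in a root system of type $A$. So all the configurations lie in $L$, and their total rank is at most $9$.

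Now let $M$ be rational with $b=b_2^-(M)\ge10$. Choose a standard basis with $K_M=-3H+\sum E_i$. The automorphisms of $Q_M$ that are induced by diffeomorphisms and fix $K_M$ form the Coxeter group with simple roots $H-E_1-E_2-E_3$ and $E_i-E_{i+1}$, $1\le i<b$ \cite[Section 4]{LW}. The reflections in the chosen spheres generate a finite subgroup of it. By Tits's theorem \cite[Theorem 4.5.3]{BB}, this subgroup is conjugate into a finite standard parabolic subgroup. The Coxeter diagram has only one trivalent vertex. So all the configurations lie in a single root system $\Phi\subset Q_M$ of type $E_6$, $E_7$, $E_8$ or $D_k$. Only the last case remains to be considered.

Write $\Phi=\{\pm\epsilon_i\pm\epsilon_j\}$. In any $D_4$ in $\Phi$, two of the three outer roots are $\eta\epsilon_i+\epsilon_j$ and $\eta\epsilon_i-\epsilon_j$, for some $i,j$ and some sign $\eta$. Call them $S$ and $S'$. The half-sums $\frac12(S+S')=\eta\epsilon_i$ belonging to two different points add up to an element of $Q_M$. Hence, if there are at least two points, each half-sum has integral intersection with every exceptional curve. This forces $S$ and $S'$ to be entire legs. All the points then have type III, and we may label their legs so that the half-sums are the classes $h_p$.

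Suppose that there are four such points, and let $h\in Q_M$ be the sum of their classes $h_p$. Any $\ell\in h+R$ can be written as $\sum\ell_p$ with $\ell_p\in\Lambda_p\cap(R_p\otimes\Q)$. By Lemma \ref{lem:models}(a),
\[
1+\tfrac12\ell\cdot(\ell-K_M)=1-\sum\varphi_p(\ell_p)\le1-4\cdot\tfrac12<0.
\]
This contradicts Lemma \ref{lem:chi}.
\end{proof}

\subsection{Points of types I and II}
By Propositions \ref{prop:D4} and \ref{prop:lattice}(c), we have $\Lambda=\Z^N\oplus\Lambda_0$ with $\Lambda_0$ in a fixed finite list. Choose the signs of the $e_j$ so that $\bK_j\ge0$. Since $\varphi(e_j)=\frac12(1-\bK_j)$ and $\varphi\ge-1$, at most two indices have $\bK_j\ge2$. Put $I=\{j:\bK_j=1\}$.

We use two inequalities. A coordinate $j\in I$ contributes $\frac12\lambda_j(\lambda_j-1)\geq0$ to $\varphi(\lambda)$, and the rest of $\lambda$ contributes at least $-1$. Hence
\begin{equation}\label{eq:neg}
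\#\{j\in I:\lambda_j<0\}\le1+\varphi(\lambda)\qquad(\lambda\in\Lambda).
\end{equation}
Next, let $v$ be a curvetta of a point $p$ of type I or II. The absolute values of the negative coordinates of $\lambda_p$ add up to at most the integer $\varphi_p(\lambda_p)$. By Lemma \ref{lem:models}(b), this gives $\langle\lambda,v\rangle=\langle\lambda_p,v\rangle\ge-2\varphi_p(\lambda_p)$. Let $\nu(\lambda)$ be the number of points of type I or II that have a curvetta $v$ with $\langle\lambda,v\rangle<0$. Proposition \ref{prop:lattice}(a) gives
\begin{equation}\label{eq:nu}
\nu(\lambda)\le1+\varphi(\lambda)\qquad\text{and}\qquad\langle\lambda,v\rangle\ge-2-2\varphi(\lambda).
\end{equation}

Call a point \emph{light} if it has type I or II and all its curvettas lie in $\Z_{\ge0}^I$. Call all other points \emph{heavy}.

\begin{lemma}\label{lem:heavy}
The number of heavy points is bounded.
\end{lemma}

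\begin{proof}
By Proposition \ref{prop:D4}, it suffices to consider points of types I and II. By \eqref{eq:nu}, the number of these for which $D_p$ is not orthogonal to a given $\lambda$ is at most
\[
\nu(\lambda)+\nu(-\lambda)\le2+|\lambda|^2.
\]
Apply this to a fixed basis of $\Lambda_0$ and to the $e_j$ with $\bK_j\ge2$. After discarding a bounded number of points, we may assume that the $D_p$ are supported on the coordinates with $\bK_j\in\{0,1\}$.

Each remaining heavy point $p$ has a curvetta $v_p$ with either a negative coordinate in $I$ or a nonzero coordinate where $\bK_j=0$. So there is a vector $w_p=\pm e_j$ with $\langle w_p,v_p\rangle<0$ and $\varphi(w_p)\le\frac12$. Draw an arrow from $p$ to $p'\ne p$ if $w_p$ is not orthogonal to $D_{p'}$. By the displayed inequality, at most two arrows leave each point. Every subgraph therefore has a vertex of degree at most four, and the graph is $5$-colorable.

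If more than ten points remained, three of them would be pairwise non-adjacent. Their vectors $w_p$ would be orthogonal, and the sum $\lambda$ of these vectors would satisfy $\nu(\lambda)\ge3$ and $\varphi(\lambda)\le\frac32$. This contradicts \eqref{eq:nu}.
\end{proof}

For a light point $p$, let $I_p\subset I$ be the union of the supports of its curvettas. Orthogonal nonnegative vectors have disjoint supports, so the $I_p$ are disjoint. Let $v\in D_{p'}$ with $p'\neq p$. We say that $v$ \emph{meets} $p$ if it has a nonzero coordinate in $I_p$. The sum of the curvettas of $p$ is strictly positive on $I_p$ and orthogonal to $v$. So if $v$ meets $p$, then it has both a positive and a negative coordinate in $I_p$.

\begin{lemma}\label{lem:meet}
For each heavy point $p'$, the vectors of $D_{p'}$ meet a bounded number of light points in total.
\end{lemma}

\begin{proof}
In type IV, $D_{p'}$ is spanned by at most three vectors of bounded norm, and the claim is clear. In the other types it suffices to consider the curvettas.

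Let $v$ be a cuspidal curvetta, and let $\lambda$ be the sum of the $e_j$ with $j\in I$ and $v_j<0$. Then $\varphi(\lambda)=0$, so $\langle\lambda,v\rangle\ge-2$ by \eqref{eq:nu}. Thus $v$ meets at most two light points, and there are at most four such $v$.

An ordinary curvetta has $\varphi\le\frac12$, so by \eqref{eq:neg} it meets at most one light point. Suppose that four ordinary curvettas meet four different light points. Choose $v,v',v''$ among them as in Lemma \ref{lem:models}(d), and put $\lambda=v'+v''-v$. On the coordinates of the three corresponding light points, $\lambda$ agrees with $-v$, $v'$ and $v''$, respectively. So it has at least three negative coordinates in $I$. On the other hand, Lemma \ref{lem:models}(c) gives
\[
\varphi(\lambda)=\varphi(v')+\varphi(v'')-\varphi(v)+\langle v-v',v-v''\rangle\le\tfrac32.
\]
This contradicts \eqref{eq:neg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
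By Lemmas \ref{lem:heavy} and \ref{lem:meet}, all but a bounded number of the singular points are light and are met by no other $D_{p'}$. For such a point $p$, the orthogonal complement of $D_p$ in $\Z^{I_p}$ is orthogonal to all of $D$. Since $D$ has corank one, this complement is zero with at most one exception. By Lemma \ref{lem:full}, all but a bounded number of the singular points are therefore Wahl points with $K_p\in Q_M+\sum\Z h_{p'}$. This proves (a).

There are at most three points of type III, so these classes $K_p$ lie in at most eight cosets of $Q_M$. Smooth one point from each nonzero coset that occurs. If $p$ lies in the same coset as a smoothed point $p_0$, then $K_p-K_{p_0}\in Q_M$. By Lemma \ref{lem:smoothing}(a), all the remaining Wahl points under consideration are split in the new orbifold. Smoothing does not change $K_X^2\geq0$, so by Theorem \ref{thm:split} there are at most $K_X^2+11$ of them. This proves (b).

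If $K_X\cdot[\omega]<0$, then Theorem \ref{thm:split} shows that none of these points remain. If $K_X\cdot[\omega]=0$, then $K_X^2=0$. So $|\Sing(X)|$ is bounded whenever $K_X\cdot[\omega]\le0$, as stated in the introduction.
\end{proof}

\appendix
\section{Proofs of Lemma \ref{lem:chi} and Proposition \ref{prop:lattice}}\label{sec:app}

We use the following results. Here $d$ denotes the Heegaard Floer correction term.
\begin{itemize}
\item If $U$ is a negative definite smooth $4$-manifold with $b_1(U)=0$, bounded by rational homology spheres $Y_i$, then every $\operatorname{spin}^c$ structure $\mathfrak s$ on $U$ satisfies
\begin{equation}\label{eq:OS}
c_1(\mathfrak s)^2+b_2(U)\le4\sum d(Y_i,\mathfrak s|_{Y_i}).
\end{equation}
This is \cite[Theorem 9.6]{OS1}, combined with the additivity of $d$ under connected sums.
\item Let $P$ be a negative definite plumbing of spheres along a tree with at most one vertex $C$ whose valence exceeds $-C^2$. Then $4d(\partial P,\mathfrak t)$ is the maximum of $c_1(\mathfrak s)^2+b_2(P)$ over all extensions $\mathfrak s$ of $\mathfrak t$ to $P$ \cite[Corollary 1.5]{OS2}. This applies to every $P_p$.
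\item The intersection lattice of a closed, smooth, definite $4$-manifold is diagonal \cite{Don}.
\item A positive definite unimodular lattice of rank $n$ with no characteristic vector of norm less than $n-8$ has the form $\Z^N\oplus\Lambda_0$, where $\Lambda_0$ is zero or one of fourteen lattices \cite{Elk}.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem:chi}]
Choose $\ell\in h+R$ so that $c=K_M-2\ell$ has the largest possible square, and take a $\operatorname{spin}^c$ structure with first Chern class $c$. Write $c^2=c_0^2+\sum c_p^2$ according to the decomposition $M=M_0\cup\bigcup P_p$. By the choice of $\ell$, the correction term of $Y_p$ is $\frac14(c_p^2+r_p)$. The manifold $-M_0$ is negative definite with $b_2=1$ and boundary $\coprod Y_p$. So \eqref{eq:OS} gives
\[
-c_0^2+1\le\sum(c_p^2+r_p).
\]
By \eqref{eq:noether}, this says $c^2\ge K_M^2-8$, which is the required inequality.
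\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lattice}]
Put $V_p=U_p-\operatorname{int}P_p$. The exact sequence of $(U_p,V_p)$ shows that $H_2(V_p;\Z)=D_p$. Glue along the $Y_p$ to form
\[
W=(-M_0)\cup\bigcup_pV_p.
\]
This manifold is negative definite with $b_1(W)=0$. Its boundary consists of one copy of the boundary of the $E_8$-plumbing for each point of type IV. Let $\Lambda=Q_W$; it contains $D$ with corank one. Let $\bK\in H^2(W;\Q)$ be the class that restricts to $K_M$ on $M_0$ and to $k_p$ on $V_p$.

Let $\lambda\in H^2(W;\Z)$. Each map $H^2(P_p;\Z)\to H^2(Y_p;\Z)$ is onto, so $\lambda|_{M_0}$ extends to a class $\ell\in H^2(M;\Z)$. We may change $\ell$ by any element of $R$, and we choose it as in Lemma \ref{lem:chi}. The classes $\ell|_{P_p}$ and $\lambda|_{V_p}$ agree on $Y_p$, so they glue to a class $\lambda_p$ on $U_p$. The rational forms of $M$, $W$ and $U_p$ split along the $Y_p$, and $k_p=K_M$ on $P_p$. Adding the contributions of the pieces gives
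\begin{equation}\label{eq:glue}
\varphi(\lambda)-\sum_p\varphi_p(\lambda_p)=\tfrac12\,\ell\cdot(\ell-K_M).
\end{equation}
The right side is an integer and is at least $-1$. This gives the inequality in (a). It also shows that $2\varphi$ is integral on $\Lambda$, so $\bK\in\Lambda$ by unimodularity. If $\lambda\in D\otimes\Q$, then $\ell|_{M_0}$ is torsion. In that case $\ell$ is the sum of its projections to the spaces $R_p\otimes\Q$, and these are the projections of the $\lambda_p$. This proves (a).

Suppose that all points have type I. Then $W$ is closed, so $\Lambda\cong\Z^N$ with $N=1+\sum(\rk\Lambda_p-r_p)$. The $\varphi_p$ are integral, so $\varphi$ is integral by \eqref{eq:glue}. Thus $\bK$ is characteristic. By \eqref{eq:noether},
\[
|\bK|^2=K_X^2+\sum(\rk\Lambda_p+K_p^2)=K_M^2+\sum\rk\Lambda_p=N+8.
\]
This proves (b).

In (c), either $W$ is closed and $\Lambda$ is diagonal, or $\partial W$ is a single homology sphere with $d=2$. In the second case, \eqref{eq:OS} shows that every characteristic vector of $\Lambda$ has norm at least $\rk\Lambda-8$, and Elkies's theorem applies.
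\end{proof}

\end{document}
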